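\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\def\real{{\mathbb R}}
\def\eps{\varepsilon}

\title{The Triangle Equation and Packings of Convex Polygons in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Schramm, every plane triangulation is realized by a
packing of convex sets of prescribed shapes. We show that, for
polygons, such a packing can be computed exactly in polynomial time.
This includes the contact representation of a 4-connected
triangulation by homothetic triangles. We regard the contacts as a
discrete connection, prove a maximum principle for its curvature, and
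deform the curvature to zero monotonically.
\end{abstract}

\section*{Introduction}

Can a packing of convex polygons with prescribed shapes and prescribed
contacts be found in polynomial time? Its existence was proved by
Schramm~\cite{s1}, who extended the circle packing theorem to arbitrary
convex sets. His proof rests on Brouwer's fixed point theorem and gives
no efficient procedure. Such procedures are known for discs
\cite{cdv,m,dlq} and for squares \cite{s2,f2}, where the packing solves
a convex minimization problem.

The next case, that of homothetic triangles, has been much studied in
graph drawing. Gon\c calves, L\'ev\^eque, and Pinlou~\cite{glp} deduced
from Schramm's theorem that every 4-connected triangulation is the
contact graph of such triangles. Felsner~\cite{f1} proposed to guess
the combinatorial type of the contacts, solve a linear system, and
correct the guess using the negative entries of the solution. This
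scheme was extended to pentagons and to equiangular polygons in
\cite{fss1,fss2}. It works well in experiments, but its termination is
only conjectured. Schrezenmaier~\cite{sz} reached the right type by a
continuous deformation, without a polynomial bound on the number of
types visited. To our knowledge, no polynomial algorithm has been known
even for triangles.

In this paper we give one for arbitrary convex polygons, which may
differ from vertex to vertex. We start from an idea of Dynnikov and
Novikov~\cite{dn}: an equation $\sum_{v\in T}b_{T,v}\psi_v=0$ imposed
on the triangles $T$ of a surface is a discrete connection, and the
obstruction to solving it is a curvature. A choice of the points at
which the polygons are to touch gives an equation of this kind for
their sizes. The curvature turns out to satisfy a maximum principle:
when it grows on all edges, all the contacts turn counterclockwise.
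Hence a monotone deformation of the curvature never returns to a
combinatorial type that it has left, and it meets only polynomially
many of them.

\section{Packings of convex polygons}

Let $\cal T$ be a plane triangulation without loops or multiple edges.
It has three outer vertices $o_1,o_2,o_3$, listed counterclockwise, and
$n\geqslant1$ inner vertices. There are $3n$ inner edges and $F=2n+1$
bounded faces, which we call simply faces. Fix a triangle $\Delta$ with
sides $S_1,S_2,S_3$ and, for every inner vertex $v$, a convex polygon
$P_v$ with non-empty interior, the \emph{prototype} of $v$.

\begin{defi}\label{pack}
A \emph{packing} of $\cal T$ consists of the outer tiles $C_{o_i}=S_i$
and of inner tiles $C_v=a_v+s_vP_v$, $s_v\geqslant0$, such that:
\begin{enumerate}
\item[1)] all tiles lie in $\Delta$;
\item[2)] $C_u\cap C_v\ne\varnothing$ for every edge $uv$;
\item[3)] any two inner tiles lie on opposite closed sides of some line.
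\end{enumerate}
\end{defi}

As in Schramm's theorem, a tile may degenerate to a point, and
non-adjacent tiles may touch.

\begin{theo}\label{main}
There is a deterministic algorithm which, given $\cal T$, $\Delta$, and
the prototypes, all with rational coordinates, finds a packing with
rational $a_v,s_v$ in time polynomial in the length of the input.
\end{theo}

The proof does not use the existence of a packing. In the following two
cases no degeneration occurs.

\begin{coro}\label{cor}
a) For a 4-connected triangulation one can construct, in polynomial
time, a family of non-degenerate homothetic triangles with disjoint
interiors whose contact graph is this triangulation.

b) If all angles of the prototypes exceed $2\pi/3$ and $\Delta$ is not
obtuse, then the tiles found in Theorem~\ref{main} are non-degenerate
and their contact graph is exactly $\cal T$.
\end{coro}

The deduction is given in Appendix~2.

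\begin{rem}
Our algorithm differs from those of \cite{f1,fss1,fss2}, and we do not
decide whether those terminate. We share with them the linear system
attached to a combinatorial type, and with \cite{sz} the use of a
deformation. What is new is the choice of a deformation that is
monotone.
\end{rem}

\section{The triangle equation of a contact state. Discrete
connection}\label{conn}

The problem is affine invariant. So we identify the plane with
$\mathbb C$ and its rational points with $\mathbb Q(\omega)$,
$\omega=\exp(2\pi i/3)$. We put $x_{o_k}=\omega^{k-1}$ and assume that
the vertices of $\Delta$ are the midpoints
$\zeta_{kl}=(x_{o_k}+x_{o_l})/2$, with $S_1=[\zeta_{12},\zeta_{13}]$
and similarly for $S_2,S_3$. We rescale the prototypes to have diameter
at least $1$, and set $P_{o_k}=S_k$.

By Schnyder's theorem~\cite{sn}, one can find in linear time a straight
line drawing $v\mapsto x_v$ of $\cal T$ in the triangle
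$x_{o_1}x_{o_2}x_{o_3}$ whose vertices have barycentric coordinates in
$\frac1F\mathbb Z$. A face of the drawing occupies at least $F^{-2}$ of
the total area, so the sines of its angles are at least
$\sqrt3/(2F^2)$. Hence all these angles exceed
$$\delta=\frac1{2F^2}.$$

Choose a convex polygon $D\ni0$ in the unit disc with rational vertices
and all exterior angles at most $\delta$. For instance, take a rescaled
Minkowski sum of the segments $[-g,g]$, where $g$ runs over the points
of $\mathbb Z[\omega]$ on the boundary of the hexagon with vertices
$\pm4F^2\omega^k$. For a small rational $\eps>0$, to be fixed in
Section~\ref{alg}, we put
$$K_v=P_v+\eps D$$
for all vertices, inner and outer. The exterior angles of $K_v$ are at
most $\delta$. Let $m$ be the largest number of sides of these
polygons. It is polynomial in the length of the input. We first pack
the polygons $K_v$.

\medskip\noindent{\bf Contact states.}
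Let $e=uv$ be an edge, and let $\theta^0_{uv}=\arg(x_v-x_u)$. Consider
all pairs (side, $\varphi$), $\varphi\in\real$, in which either the
side belongs to $K_u$ and its outer normal has argument
$\theta^0_{uv}+\varphi$, or it belongs to $K_v$ and its outer normal has
argument $\theta^0_{vu}+\varphi$. Number these pairs by the integers so
that
$$\dots\leqslant\varphi^{(-1)}<0\leqslant\varphi^{(0)}
\leqslant\varphi^{(1)}\leqslant\dots$$
Ties are broken by a fixed ordering of the vertices.

As a real parameter $p_e$ runs over $[j,j+1]$, let a point run
uniformly and counterclockwise along the $j$th side. Meanwhile, a point
on the other polygon rests at the end of the last side it has passed.
This defines two points $\xi_{uv}\in\partial K_u$ and
$\xi_{vu}\in\partial K_v$ that depend continuously on $p_e$.

We call $\varphi_e$ a \emph{twist} of $e$ if $\varphi_e=\varphi^{(j)}$
in the case $j<p_e<j+1$, and
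$\varphi^{(j-1)}\leqslant\varphi_e\leqslant\varphi^{(j)}$ in the case
$p_e=j$. For any twist, the opposite directions
$$\theta_{uv}=\theta^0_{uv}+\varphi_e,\qquad
\theta_{vu}=\theta^0_{vu}+\varphi_e$$
are outer normals to $K_u$ at $\xi_{uv}$ and to $K_v$ at $\xi_{vu}$,
respectively.

A \emph{state} is a vector $p=(p_e)\in\real^{3n}$ indexed by the inner
edges. On the outer edges we always take $p_e=\varphi_e=0$.

The vertices of a face $T=uvw$ will always be listed counterclockwise.
Let $\alpha^0_{T,u}$ be the angle of the drawing at the corner $(T,u)$.
Given a state and a choice of twists, we put
$$\alpha_{T,u}=\alpha^0_{T,u}+\varphi_{uw}-\varphi_{uv},\qquad
b_{T,u}=\xi_{uw}-\xi_{uv}.$$
We omit the index $T$ when the face is clear. The twists cancel in the
following sums:
\begin{equation}\label{sums}
\sum_{u\in T}\alpha_{T,u}=\pi,\qquad
\sum_{T\ni u}\alpha_{T,u}=
\begin{cases}2\pi&\text{if $u$ is inner},\\
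\pi/3&\text{if $u$ is outer}.\end{cases}
\end{equation}

On the universal cover of $\partial K_u$, the argument of the outer
normal is a non-decreasing multivalued function. Its values at one
point fill an interval of length at most $\delta$. Lift $\xi_{uv}$ and
$\xi_{uw}$ so that $\theta_{uv}$ and $\theta_{uv}+\alpha_u$,
respectively, are among the values at the lifted points. The oriented
arc from the first lift to the second is the \emph{arc of the corner}.
Its signed length depends continuously on $p$ and does not depend on
the twists. Its chord is $b_u$.

\begin{lemm}\label{corner}
a) If the arc of a corner has positive length, then
$\alpha_u\geqslant0$. Otherwise $\alpha_u\leqslant\delta$.

b) Suppose that the length is positive and $\alpha_u\leqslant\pi$. Then
$b_u\ne0$, and $\alpha_u=\lambda_u+\mu_u$, where
$\lambda_u,\mu_u\geqslant0$ and
$$\arg b_u=\theta_{uv}+\frac\pi2+\lambda_u=\theta_{uw}+\frac\pi2-\mu_u.$$
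If $\lambda_u=0$ or $\mu_u=0$, then $\alpha_u\leqslant\delta$.
\end{lemm}

\begin{proof}
Part a) follows from the monotonicity of the normal. In b), the arc is
made of pieces of sides whose normals have arguments in
$[\theta_{uv},\theta_{uv}+\alpha_u]$. So it is a proper part of
$\partial K_u$, and $b_u$ is a non-zero sum of vectors with arguments in
the same interval shifted by $\pi/2$. If $\lambda_u=0$, the whole arc
lies in one side with normal $\theta_{uv}$. The normal at its end then
exceeds $\theta_{uv}$ by at most $\delta$. The case $\mu_u=0$ is
symmetric.
\end{proof}

If all three arcs of a face $uvw$ have positive length, then its angles
lie in $[0,\pi]$ by~(\ref{sums}), so part b) applies. The angle from
$-b_v$ to $b_u$ equals
\begin{equation}\label{beta}
\beta_{uv}=\mu_v+\lambda_u,\qquad\text{and}\qquad
\beta_{uv}+\beta_{vw}+\beta_{wu}=\pi.
\end{equation}
The unit tangent vector $\tau_{uv}$, of argument $\theta_{uv}+\pi/2$,
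divides this angle into the parts $\mu_v$ and $\lambda_u$. Also,
$\det(b_u,b_v)=|b_u||b_v|\sin\beta_{uv}$.

\begin{defi}
A state is \emph{admissible} if, in every face, the three arcs have
positive length and the three angles $\beta$ are positive. The set of
admissible states is denoted by $\Omega$.
\end{defi}

The second condition is equivalent to the positivity of the three
determinants, so $\Omega$ is open. The state $p=0$ is admissible:
choose zero twists, and apply Lemma~\ref{corner} to the angles
$\alpha^0>\delta$.

\medskip\noindent{\bf The curvature.}
We want to place homothets of the $K_v$, of sizes $\psi_v$, so that they
touch at the marked points. The three chords of each face must then
close up:
\begin{equation}\label{tri}
(Q\psi)_T=\sum_{v\in T}b_{T,v}\psi_v=0.
\end{equation}
Here $Q$ is a first order triangle operator in the sense of~\cite{dn},
except that its coefficients are complex while $\psi$ is real. For
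$p\in\Omega$, the solutions in one face $T=uvw$ form a line, spanned by
the positive vector
\begin{equation}\label{local}
(\psi^T_u,\psi^T_v,\psi^T_w)=
\bigl(\det(b_v,b_w),\ \det(b_w,b_u),\ \det(b_u,b_v)\bigr).
\end{equation}
In~\cite{dn} the local solutions form a plane, and the obstruction to
continuing them sits at the vertices. In our case it sits at the edges.

For an edge $e$ of $T$ that is passed from $u$ to $v$ in the
counterclockwise direction, put $h_{T,e}=\log(\psi^T_u/\psi^T_v)$. Then
\begin{equation}\label{cons}
\sum_{e\subset T}h_{T,e}=0.
\end{equation}

\begin{defi}
The \emph{curvature} of an admissible state at an inner edge $e$, with
adjacent faces $T$ and $T'$, is $\kappa_e=h_{T,e}+h_{T',e}$. The state
is \emph{flat} if $\kappa=0$.
\end{defi}

A given curvature can be compensated by changing the coefficients. Let
$X=(X_e)$ be a positive vector indexed by the inner edges. We need
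weights $y_{T,v}>0$ such that
\begin{equation}\label{gauge}
\frac{y_{T,u}\,y_{T',v}}{y_{T,v}\,y_{T',u}}=X_e
\end{equation}
for every inner edge $e=uv$, where $T$ lies to the left of the
direction from $u$ to $v$ and $T'$ to the right. The incidence graph of
vertices and faces of $\cal T$ is a connected plane graph. Its bounded
faces are quadrilaterals, one for each inner edge. Put $y=1$ on a fixed
spanning tree of this graph. Then~(\ref{gauge}) determines the other
weights: each of them, or its inverse, is the product of the $X_e$ over
the quadrilaterals enclosed by the corresponding fundamental cycle. We
always use these weights.

\begin{lemm}\label{twisted}
An admissible state has curvature $\log X$ if and only if the equation
\begin{equation}\label{ytri}
\sum_{v\in T}y_{T,v}\,b_{T,v}\,s_v=0\quad\text{for all faces }T
\end{equation}
has a positive solution $s$.
\end{lemm}

\begin{proof}
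In a face $T$, the equation says that $s_v$ is proportional to
$\psi^T_v/y_{T,v}$. So $T$ prescribes the ratio $s_u/s_v$ on each of its
edges. By~(\ref{gauge}), the two faces at an inner edge $e$ prescribe
the same ratio if and only if $\kappa_e=\log X_e$. If this holds at all
inner edges, the ratios come from a function $s$, since their product
around every face is $1$ and the disc is simply connected.
\end{proof}

\begin{prop}\label{flat}
A flat state determines polygons $\widetilde C_v=a_v+s_vK_v$, $s_v>0$,
with $\widetilde C_{o_1}=K_{o_1}$, such that for every edge $uv$
\begin{equation}\label{q}
q_{uv}:=a_u+s_u\xi_{uv}=a_v+s_v\xi_{vu}.
\end{equation}
The inner polygons have disjoint interiors and lie in the triangle
$\widetilde\Delta$ with vertices $q_{o_1o_2},q_{o_2o_3},q_{o_3o_1}$.
\end{prop}

\begin{proof}
Take a positive solution $s$ of~(\ref{tri}) with $s_{o_1}=1$. Equation
(\ref{q}) prescribes the differences $a_u-a_v$. By~(\ref{tri}) their sum
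around every face is zero, so the $a_v$ exist, and we may take
$a_{o_1}=0$.

For a face $T=uvw$, the triangle $\Delta_T$ with vertices
$q_{uv},q_{vw},q_{wu}$ is positively oriented. Its sides at $q_{uv}$ are
the vectors $-s_vb_v$ and $s_ub_u$. Let $H_u\subset\widetilde C_u$ be the
convex hull of the arc of the corner $(T,u)$. Seen from $q_{uv}$, it
lies between the directions $\tau_{uv}$ and $b_u$, hence in the angle of
$\Delta_T$ at $q_{uv}$. In the same way it lies in the angle at
$q_{wu}$. Thus $H_u\subset\Delta_T$. The sets $H_u,H_v,H_w$ have
disjoint interiors, since any two of the three polygons have opposite
outer normals at their common point.

Let $\Gamma_T$ be the closed curve formed by the three arcs, each
passed backwards. Its winding number is, almost everywhere,
$$W_T={\bf1}_{\Delta_T}-{\bf1}_{H_u}-{\bf1}_{H_v}-{\bf1}_{H_w},\qquad
\text{so}\quad0\leqslant W_T\leqslant{\bf1}_{\Delta_T}.$$
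The same construction applies to the outer triple $o_1o_2o_3$. Its arcs
are the concatenations of the arcs at the outer vertices, and its
angles are $\pi/3>\delta$. It gives a curve $\Gamma$ with winding number
$W\leqslant{\bf1}_{\widetilde\Delta}$.

The arcs at an inner vertex $v$ go once around
$\partial\widetilde C_v$. Hence
$\sum_T\Gamma_T+\sum_v\partial\widetilde C_v=\Gamma$ as 1-chains, where
$v$ runs over the inner vertices. It follows that
$\sum_v{\bf1}_{\widetilde C_v}\leqslant W\leqslant
{\bf1}_{\widetilde\Delta}$ almost everywhere.
\end{proof}

\section{Maximum principle}

A \emph{cell} is a cube $\prod_e[j_e,j_e+1]$ with integer $j_e$. It is a
combinatorial type of contacts: it specifies, for each inner edge, the
side along which a marked point slides. On a cell, the coefficients
$b_{T,v}$ are affine functions of $p$. We use the same affine functions
to extend $\kappa$ analytically to a neighborhood of any admissible
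point of the cell. Let $J$ be the Jacobi matrix of this extension,
$J_{e'e}=\partial\kappa_{e'}/\partial p_e$. Throughout this section the
twist of an inner edge is $\varphi^{(j_e)}$.

\begin{lemm}\label{signs}
Let $e=uv$ be an inner edge of a face $T=uvw$. At an admissible point of
a cell we have
$$\frac{\partial h_{T,vw}}{\partial p_e}=-c'\sin\lambda_u,\qquad
\frac{\partial h_{T,wu}}{\partial p_e}=-c''\sin\mu_v$$
with some $c',c''>0$.
\end{lemm}

\begin{proof}
When $p_e$ grows, either $\xi_{uv}$ moves in the direction $\tau_{uv}$,
or $\xi_{vu}$ moves in the direction $-\tau_{uv}$. Since
$b_u=\xi_{uw}-\xi_{uv}$ and $b_v=\xi_{vu}-\xi_{vw}$, in both cases one
coefficient moves in the direction $-\tau_{uv}$ and the other two are
fixed.

Write $\psi=\psi^T$ and $\rho_x=\partial\log\psi_x/\partial p_e$.
Differentiate~(\ref{tri}), and then use~(\ref{tri}) to eliminate
$\psi_wb_w$. This gives
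$$(\rho_u-\rho_w)\,\psi_ub_u+(\rho_w-\rho_v)\,\psi_v(-b_v)=c\,\tau_{uv},
\qquad c>0.$$
On the other hand, by~(\ref{beta}),
$$\tau_{uv}\sin\beta_{uv}=\frac{b_u}{|b_u|}\sin\mu_v+
\frac{-b_v}{|b_v|}\sin\lambda_u.$$
The vectors $b_u,b_v$ are linearly independent, so we can compare
coefficients. The two derivatives in the lemma are $\rho_v-\rho_w$ and
$\rho_w-\rho_u$.
\end{proof}

\begin{theo}[Maximum principle]\label{max}
At an admissible point of a cell, $Jx\geqslant0$ implies
$x\geqslant0$, the inequalities being coordinatewise. Consequently $J$
is invertible, and if all coordinates of $Jx$ are positive, then so are
all coordinates of $x$.
\end{theo}

\begin{proof}
For an outer edge $e'$ with adjacent face $T$, put
$J_{e'e}=\partial h_{T,e'}/\partial p_e$. By Lemma~\ref{signs} and
(\ref{cons}),
$$J_{e'e}\leqslant0\quad\text{for }e'\ne e,\qquad
\sum_{e'}J_{e'e}=0,$$
where the sum is over all edges, inner and outer.

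Let $Jx\geqslant0$, and suppose that the set $E$ of inner edges with
$x_e<0$ is non-empty. We have
$$0\leqslant\sum_{e'\in E}(Jx)_{e'}
=\sum_{e\notin E}x_e\sum_{e'\in E}J_{e'e}
-\sum_{e\in E}x_e\sum_{e'\notin E}J_{e'e}.$$
Every term on the right contributes a non-positive amount. Hence
$J_{e'e}=0$ whenever $e\in E$ and $e'\notin E$.

Consider a face $uvw$ with $uv\in E$. By Lemma~\ref{signs},
$vw\notin E$ implies $\lambda_u=0$, and $wu\notin E$ implies $\mu_v=0$.
These cannot both happen, since $\beta_{uv}>0$. Using
Lemma~\ref{corner}, we obtain the following.

\smallskip
$(*)$ A face with an edge in $E$ has at most one edge outside $E$. The
angle opposite to such an edge is at most $\delta$.
\smallskip

Consider the simple cycles that have no edge in $E$ but enclose an edge
of $E$. The outer triangle is one of them. Choose such a cycle $Z$
enclosing the fewest faces, and let $k$ be its length.

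Every enclosed face that has an edge on $Z$ also has an edge in $E$.
Otherwise, removing this face would leave one or two smaller discs
bounded by edges outside $E$, and one of them would contradict the
choice of $Z$. By $(*)$, there are therefore $k$ distinct such faces,
and each of them has total angle at least $\pi-\delta$ at the ends of
its edge on $Z$.

If $Z$ encloses $l$ vertices, it encloses $2l+k-2$ faces. So,
by~(\ref{sums}), the angles inside $Z$ at the vertices of $Z$ add up to
$(k-2)\pi$. All angles are non-negative, whence
$k(\pi-\delta)\leqslant(k-2)\pi$, that is, $k\delta\geqslant2\pi$. This
is impossible, since $k\leqslant n+3$. Thus $x\geqslant0$.

Applying this to $\pm x$ shows that $J$ is invertible. Finally, if
$x\geqslant0$ and $x_e=0$, then $(Jx)_e\leqslant0$, which gives the last
assertion.
\end{proof}

\begin{rem}
For discs, the use of angles rather than radii as unknowns goes back to
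Br\"agger~\cite{br}, and the analogue of $J$ is the Hessian of a convex
function. We need no symmetry of $J$. The use of its sign pattern to
bound the number of steps is modelled on Chandrasekaran's algorithm for
linear complementarity problems~\cite{ch}.
\end{rem}

\section{Monotone deformations of the curvature}

Admissible states cannot go far. Indeed, all angles $\alpha$ lie in
$[0,\pi]$, so the twists of two edges of a face differ by at most $\pi$.
Every edge is joined to an outer edge by a chain of at most $F$
successively adjacent faces, so $|\varphi_e|\leqslant\pi F$. A half-open
interval of length $2\pi$ contains at most $2m$ of the numbers
$\varphi^{(j)}$. Therefore
\begin{equation}\label{range}
|p_e|=O(mn)\quad\text{for all }p\in\Omega.
\end{equation}
They also cannot degenerate while the curvature stays bounded.

\begin{lemm}\label{proper}
If admissible states $p^k$ converge to $p$ and their curvatures are
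bounded, then $p$ is admissible.
\end{lemm}

The proof is postponed to Appendix~1.

\begin{theo}\label{lift}
Let $X(t)$, $0\leqslant t\leqslant1$, be an affine path of positive
vectors with $\dot X_e>0$ for all $e$. Let $p(0)$ be an admissible state
of curvature $\log X(0)$. Then $p(0)$ extends to a continuous path
$p(t)\in\Omega$ of curvature $\log X(t)$ along which every $p_e$
strictly increases. The path consists of $O(mn^2)$ pieces, each lying in
one cell. The same holds with $\dot X_e<0$ and decreasing $p_e$.
\end{theo}

\begin{proof}
Suppose that the path has been constructed up to a time $t_0<1$. Take
the cell with $j_e=\lfloor p_e(t_0)\rfloor$. By Theorem~\ref{max} and
the inverse function theorem, the analytic extension of the equation
$\kappa(p)=\log X(t)$ has a solution $p(t)$ near $t_0$, and all
$\dot p_e$ are positive. So this solution enters the interior of the
cell, where the extension is the true curvature. It stays in $\Omega$
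for a while, since $\Omega$ is open.

Continue the solution as long as it is admissible and interior to the
cell. It remains monotone by Theorem~\ref{max}. Hence it has a limit at
the final time $t_1\leqslant1$, and this limit is admissible by
Lemma~\ref{proper}. If $t_1<1$, the limit cannot be interior to the
cell, for then we could continue further. So $p_e(t_1)=j_e+1$ for some
edges $e$, and we repeat the construction from $t_1$.

Each repetition increases $\sum_ej_e$. By~(\ref{range}), there are
$O(mn^2)$ repetitions. In the decreasing case one takes
$j_e=\lceil p_e(t_0)\rceil-1$.
\end{proof}

Now let $X^0=\exp\kappa(0)$ be the exponential of the curvature of the
state $p=0$. It is rational by~(\ref{local}). Let $X^*$ be the vector
all of whose coordinates equal $\frac12\min(1,\min_eX^0_e)$. All
coordinates decrease along the segment from $X^0$ to $X^*$, and all
increase along the segment from $X^*$ to $(1,\dots,1)$. Applying
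Theorem~\ref{lift} twice, we arrive at the following.

\begin{coro}\label{two}
The state $p=0$ is joined to a flat state by two monotone paths, which
pass through $O(mn^2)$ cells in total.
\end{coro}

\section{The algorithm}\label{alg}

\noindent{\bf Following the path.}
Fix a cell. For an inner edge $e$, let $\hat e$ be the end of $e$ whose
polygon contains the side number $j_e$, and put
$$z_e=s_{\hat e}\,(p_e-j_e).$$
The products $s_vb_{T,v}$ are linear forms in $s$ and $z$. Written in
the basis $1,\omega$, equation~(\ref{ytri}) thus becomes a homogeneous
linear system of $2F=4n+2$ real equations in $(n+3)+3n=4n+3$ unknowns
$(s,z)$. Its coefficients depend only on the cell and on $X$.

\begin{lemm}\label{rank}
Suppose that the cell contains an admissible state $p$ of curvature
$\log X$. Then the solutions of this system form a line, spanned by a
vector with all $s_v>0$ and $z_e/s_{\hat e}=p_e-j_e$.
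\end{lemm}

\begin{proof}
Such a vector $(s,z)$ is provided by Lemma~\ref{twisted}. Let $(s',z')$
be another solution. For small $\eta$, the solution
$(s,z)+\eta(s',z')$ defines a curve $p(\eta)$ through $p$. The extended
curvature is constant along this curve, by the computation in
Lemma~\ref{twisted}. Since $J$ is invertible, $\dot p(0)=0$.

Differentiating~(\ref{ytri}) at $\eta=0$, we now see that $s'$ satisfies
the same equation as $s$. So $s'$ is proportional to $s$ in every face,
and hence globally. The relation $\dot p(0)=0$ shows that $z'$ is
proportional to $z$ with the same factor.
\end{proof}

\begin{prop}\label{compute}
A flat state, and the polygons of Proposition~\ref{flat}, can be
computed exactly in time polynomial in the length of the input and the
bit length of $\eps$.
\end{prop}

\begin{proof}
We follow the two paths of Corollary~\ref{two}. Consider a piece of the
increasing path that starts at time $t_0$, in a known cell. The weights
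$y$ are monomials in the linear functions $X_e(t)$ with exponents
$0,\pm1$. After multiplication by $\prod_eX_e(t)>0$, the matrix of the
linear system has entries in $\mathbb Q[t]$ of degree at most $6n$.

Let $(\sigma_v(t),\chi_e(t))$ be the vector of its signed maximal
minors. These polynomials have degree $O(n^2)$, and they can be computed
in polynomial time by interpolation. By Lemma~\ref{rank}, along the
whole piece, including its ends, this vector is a non-zero multiple of
$(s,z)$. Therefore
$$\chi_e(t)-\sigma_{\hat e}(t)=\sigma_{\hat e}(t)\,(p_e(t)-j_e-1),\qquad
\sigma_{\hat e}(t)\ne0.$$
Thus the piece ends at the first root $t_1\in(t_0,1)$ of one of the
polynomials $\chi_e-\sigma_{\hat e}$, or at $t=1$ if there is no such
root. The next cell is obtained by adding $1$ to $j_e$ for all edges
whose polynomial vanishes at $t_1$. On the decreasing path we use the
polynomials $\chi_e$ and subtract $1$.

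Real roots of rational polynomials in one variable can be isolated and
compared in polynomial time~\cite{bpr}. Our polynomials depend only on
the cell and the two ends of the segment $X(t)$. So their degrees and
bit lengths do not accumulate from one piece to the next. At $t=1$ we
obtain a rational state by evaluating the minors. At the end of the
second path it is flat, and the numbers $s_v,a_v$ are found
from~(\ref{tri}) and~(\ref{q}).
\end{proof}

\noindent{\bf Return to the prototypes.}
It remains to get rid of the summand $\eps D$.

\begin{proof}[Proof of Theorem~\ref{main}]
Compute the polygons $\widetilde C_v=a_v+s_vK_v$ by
Proposition~\ref{compute}. All constants in the $O(\cdot)$ below are
absolute, and $\eps$ is small.

The direction $x_{o_l}-x_{o_k}$ is an outer normal to the segment $S_k$
only at its end $\zeta_{kl}$. So $|\xi_{o_ko_l}-\zeta_{kl}|\leqslant\eps$,
and the three chords of the outer triple differ from the side vectors
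of $\Delta$ by at most $2\eps$. Since $s_{o_1}=1$ and $a_{o_1}=0$, it
follows from~(\ref{q}) that $s_{o_k}=1+O(\eps)$ and $a_{o_k}=O(\eps)$.
Hence $\widetilde C_{o_k}$ is within Hausdorff distance $O(\eps)$ of
$S_k$, and $\widetilde\Delta$ is within $O(\eps)$ of $\Delta$. The inner
polygons lie in $\widetilde\Delta$ and the prototypes have diameter at
least $1$, so $s_v=O(1)$. Thus $a_v+s_vP_v$ is contained in
$\widetilde C_v$ and is within $O(\eps)$ of it.

Two convex polygons with disjoint interiors are separated by the line
of a side of one of them. For every pair of inner vertices $u,v$, find
such a line for $\widetilde C_u,\widetilde C_v$. It is parallel to a side
of $P_u$, $P_v$, or $D$. So it has a rational normal $\nu_{uv}$,
directed from $\widetilde C_u$ to $\widetilde C_v$, whose bit length is
bounded independently of $\eps$.

Now regard $a_v$ and $s_v\geqslant0$ as unknowns for the inner vertices,
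and set $a_{o_k}=0$, $s_{o_k}=1$. Let $\pi_{v,i}$ be the vertices of
$P_v$. Impose the following linear conditions.
\begin{enumerate}
\item[1)] All points $a_v+s_v\pi_{v,i}$ lie in $\Delta$.
\item[2)] For every inner edge $uv$ there are non-negative numbers
$\gamma_i,\gamma'_i$ with $\sum\gamma_i=s_u$, $\sum\gamma'_i=s_v$, and
$$a_u+\sum\gamma_i\pi_{u,i}=a_v+\sum\gamma'_i\pi_{v,i}.$$
\item[3)] For every pair of inner vertices and all $i,i'$,
$$\langle\nu_{uv},a_u+s_u\pi_{u,i}\rangle\leqslant
\langle\nu_{uv},a_v+s_v\pi_{v,i'}\rangle.$$
\end{enumerate}
Any solution is a packing in the sense of Definition~\ref{pack}. Write
the conditions as a rational system $Ax\leqslant c$. Its length is
bounded by a polynomial in the length of the input, independently of
$\eps$ and of the normals chosen. The values computed above satisfy it
up to an additive error $O(\eps)$.

The least $\eta\geqslant0$ for which $Ax\leqslant c+\eta(1,\dots,1)$ is
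solvable is the optimum of a linear program. So it is a rational number
of polynomial length \cite[Ch.~10]{sch}. In other words, either
$\eta=0$ or $\eta\geqslant2^{-L}$, where $L$ is a fixed polynomial in the
length of the input. We choose, at the start, $\eps=2^{-L-L_0}$ with a
large absolute constant $L_0$. Then $\eta=0$, and a rational solution of
$Ax\leqslant c$ is found in polynomial time by Khachiyan's algorithm
\cite[Ch.~13]{sch}.
\end{proof}

\section*{Appendix~1}

The following argument adapts Thurston's count of angles for circle
packings \cite[Ch.~13]{th}.

\begin{proof}[Proof of Lemma~\ref{proper}]
For every $p^k$, choose twists and take the weights $y^k$ corresponding
to its curvature. Let $s^k$ be a positive solution of~(\ref{ytri}) with
$\max_vs^k_v=1$. The weights are bounded away from $0$ and $\infty$, and
the twists are bounded. Passing to a subsequence, we may assume that
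all these quantities converge.

In the limit we get twists for $p$, positive weights, and a non-zero
solution $s\geqslant0$ of~(\ref{ytri}). All arcs have non-negative
length, and all angles lie in $[0,\pi]$. By Lemma~\ref{corner}, $b_u=0$
if and only if the arc has length zero, and in this case
$\alpha_u\leqslant\delta$.

We make two observations about a face $uvw$.
\begin{enumerate}
\item[(i)] If $s_u>0$ and $s_v=s_w=0$, then $b_u=0$, so
$\alpha_u\leqslant\delta$.
\item[(ii)] If $s_u,s_v>0$ and $s_wb_w=0$, then
$\alpha_u,\alpha_v\leqslant\delta$. Indeed, $b_u$ is a positive multiple
of $-b_v$. Either both vectors vanish, or the angle
$\mu_v+\lambda_u\in[0,\pi]$ between them is zero. In both cases
Lemma~\ref{corner} applies.
\end{enumerate}

Let $B\ne\varnothing$ be the set of vertices with $s_v>0$, and suppose
that it does not contain all vertices. Let it consist of $l$ inner and
$r$ outer vertices, and let $F_B$ be the number of faces with all three
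vertices in $B$. By (i), (ii), and~(\ref{sums}),
\begin{equation}\label{count}
2\pi l+\frac\pi3\,r\leqslant\pi F_B+2\delta F.
\end{equation}

Complete the plane graph spanned by $B\cup\{o_1,o_2,o_3\}$ to a
triangulation. It has $2l+1$ bounded faces, among which are the $F_B$
faces just counted. These do not cover the whole disc, because $B$
misses a vertex of $\cal T$. So $F_B\leqslant2l$. If $r=0$, then
$l\geqslant1$, and the three faces at the outer edges are distinct and
are not counted. So in that case $F_B\leqslant2l-2$. In both cases
(\ref{count}) gives $\pi/3\leqslant2\delta F=1/F$, which is false.
Therefore all $s_v$ are positive.

If $b_w=0$ in some face, then by (ii) all three angles of this face are
at most $\delta$, contrary to~(\ref{sums}). So all arcs have positive
length. Suppose, finally, that one of the angles $\beta$ of a face is
zero. Then two of its chords are parallel, and by~(\ref{ytri}) all three
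are. By~(\ref{beta}), two of the angles $\beta$ vanish, say
$\beta_{uv}=\beta_{vw}=0$. Then $\lambda_u=\mu_v=\mu_w=0$, and again all
three angles $\alpha$ are at most $\delta$. This contradiction shows
that $p\in\Omega$.
\end{proof}

\section*{Appendix~2}

The exclusion of degenerate tiles follows the argument of~\cite{glp}.

\begin{proof}[Proof of Corollary~\ref{cor}]
In case a), take all prototypes equal to $-\Delta$. In both cases,
replace the outer tile $S_k$ by the reflection of $\Delta$ in the
midpoint of $S_k$. This is a translate of $-\Delta$ that meets $\Delta$
in $S_k$. The three new tiles meet only at the vertices of $\Delta$ and
have no common point. All non-degenerate tiles have disjoint interiors.

In case a), no point belongs to four non-degenerate tiles. Indeed, the
tangent cone of a tile at any of its points contains one of the three
corner cones of $-\Delta$, and two tiles cannot contain the same one.

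In case b), no point belongs to three non-degenerate tiles. By the
assumption on the angles, an interior point of $\Delta$ lies in at most
two non-degenerate inner tiles, a boundary point in at most one, and a
vertex of $\Delta$ in none.

Suppose that there are degenerate tiles. Let $U$ be a connected
component of the subgraph spanned by their vertices, and let $N$ be the
set of neighbors of $U$. All tiles of $U$ are one and the same point.
This point belongs to all tiles of $N$, which are non-degenerate. So $N$
misses some outer vertex and separates it from $U$. Hence
$|N|\geqslant4$ in case a). In case b) we have $|N|\geqslant3$, since
every triangulation is 3-connected. Both inequalities contradict what
was shown above.

Thus the tiles are convex polygons with disjoint interiors, no four of
which share a point, and so their contact graph is planar. It contains
the maximal planar graph $\cal T$ on the same vertex set, and therefore
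coincides with it.
\end{proof}

\end{document}
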